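\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\Sm}{\mathfrak S}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{On the existence of Yang--Mills potentials with a prescribed traceless Ricci tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equality between a given traceless symmetric tensor and the energy-momentum tensor of a gauge field is solved for the gauge potential, sources being allowed. Every smooth traceless tensor obeying the strict dominant energy condition comes locally from a smooth $SU(2)$ potential. If the space-time has a global vierbein, the tensor comes from one $C^1$ potential defined everywhere. With the Lorentz group as gauge group, both statements hold without any energy condition, and so apply to the traceless Ricci tensor of an arbitrary metric. For every gauge group of dimension at least four we find exactly which values of the tensor at a point guarantee smooth local solvability. Examples show that for compact groups neither the sources nor the strictness of the energy condition can be removed.
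\end{abstract}

\section{Introduction}

The Einstein equations assign an energy-momentum tensor to every metric, but they do not say whether any field carries that tensor. For a sourceless electromagnetic field the question was answered by Rainich, Misner and Wheeler \cite{rainich,mw}, and in the null case by Torre \cite{torre}. Only very special types in the Pleba\'nski classification \cite{pleb} occur there.

Semenov \cite{sem} wrote the traceless Ricci tensor $S_{ik}=R_{ik}-\frac14Rg_{ik}$ as a Hermitian $3\times3$ matrix and expanded it in three eigenbivectors. He concluded that any gravitational source is a Yang--Mills field of a three-parameter group, possibly with currents. The expansion is algebraic. The step from bivectors to potentials is made there by reading contracted relations as identities, and no potential is shown to exist. Recently Liu \cite{liu} considered tensors obeying the strict dominant energy condition. He proved that such a tensor comes from a sourceless $SU(2)$ field exactly when some square root of its Hermitian matrix solves a certain differential equation. That equation need not have a solution (Section~\ref{limits}).

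Here we prove existence theorems. Let $\g$ be a real Lie algebra with a nondegenerate invariant form $\langle\,,\rangle$ having $p$ positive and $q$ negative squares. Given a metric and a traceless symmetric tensor $T$, we solve
\begin{equation}\label{main}
\T(F_A)=T,\qquad
\T(F)_{ik}=\langle F_{il},F_k{}^l\rangle-\tfrac14g_{ik}\langle F_{lm},F^{lm}\rangle ,
\end{equation}
where $F_A=dA+\frac12[A\wedge A]$. For $\dim\g=3$ these are nine equations for nine unknowns modulo gauge. The problem differs from that of prescribing $F_A$ itself \cite{dt}.

The source is $\mathcal J_k=D^iF_{ik}$, and for smooth $A$ the Bianchi identity gives $\nabla^i\T_{ik}=\langle F_{kl},\mathcal J^l\rangle$. Suppose $R$ is constant and $T=S$. Then (\ref{main}) is the Einstein equation with cosmological constant $R/4$, and the total force on the current vanishes.

Section 2 gives the algebraic conditions. In Section 3 we factor the characteristic polynomial of (\ref{main}) and choose the field strength so that the light cone is the only real characteristic. Section 4 contains the smooth local theorem and Section 5 the global $C^1$ theorem. Section 6 shows that the hypotheses are needed, and that the conclusion of \cite{sem} is false without them. Two appendices contain an analytic lemma and a decomposition into null dusts.

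The methods come from the isometric embedding problem. The local argument follows the Nash--Moser approach to systems of real principal type \cite{nm}. The global one follows Nash and Kuiper \cite{nash,kuiper} and Gromov's convex integration \cite{gromov}.

The metric is smooth, of signature $(-+++)$. Latin space-time indices run from 0 to 3 and Greek ones from 1 to 3.

\section{Algebraic conditions}

In an oriented, time-oriented vierbein $e^i$ write a bivector as
\[
F=E_\alpha\,e^0\wedge e^\alpha+B_1e^2\wedge e^3+B_2e^3\wedge e^1+B_3e^1\wedge e^2,
\]
and represent it by the row $E+iB$. A $\g$-valued bivector is then a complex matrix $\phi=E+iB$ with one row for each basis vector of $\g$. Restricted Lorentz transformations multiply $\phi$ on the right by elements of $SO(3,\mathbb C)$. The dual bivector $\tilde F$ is the one with row $-i(E+iB)=B-iE$.

The formula
\begin{equation}
\Sm(T)_{\alpha\beta}=T_{00}\delta_{\alpha\beta}-T_{\alpha\beta}+i\epsilon_{\alpha\beta\gamma}T_{0\gamma}
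\end{equation}
identifies traceless symmetric tensors with Hermitian matrices. Up to conventions this is the matrix of \cite{sem,liu}. For a single bivector
\begin{gather*}
\T_{00}=\tfrac12(E^2+B^2),\qquad \T_{0\alpha}=(E\times B)_\alpha,\\
\T_{\alpha\beta}=\T_{00}\delta_{\alpha\beta}-E_\alpha E_\beta-B_\alpha B_\beta .
\end{gather*}
Hence, if $h$ is the Gram matrix of the basis of $\g$,
\begin{equation}\label{gram}
\Sm(\T(F))=\phi^\dagger h\,\phi .
\end{equation}
Let $n_+,n_-,n_0$ count the positive, negative and zero eigenvalues of $\Sm(T)$. These numbers and $\det\Sm$ are Lorentz invariant. By (\ref{gram}), equation (\ref{main}) requires
\begin{equation}\label{nec}
n_+\le p,\qquad n_-\le q .
\end{equation}

Two tensors will be used often. The radiation fluid $\Theta=\mathrm{diag}(3,1,1,1)$ has $\Sm(\Theta)=2I$. The null dust with $k=\kappa(e^0+e^3)$ has
\begin{equation}\label{dust}
\Sm(k\otimes k)=\kappa^2\nu^\dagger\nu,\qquad \nu=(1,i,0).
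\end{equation}
The bivector $k\wedge(b_1e^1+b_2e^2)$ has the row $\kappa(b_1-ib_2)\nu$.

\begin{lemma}\label{rest}
If $\Sm(T)>0$, then $T$ has a unique future unit timelike eigenvector, which depends smoothly on $T$.
\end{lemma}

\begin{proof}
For $\ell=e_0+e_3$ we have $T(\ell,\ell)=\nu\Sm\nu^\dagger>0$. So $T$ is positive on all null vectors, and $T(v,v)$ attains a minimum on the future unit hyperboloid. The critical points there are the unit timelike eigenvectors. Take one of them as $e_0$. Then on the hyperboloid
\[
T(v,v)=T_{00}+(T_{00}\delta_{\alpha\beta}+T_{\alpha\beta})v^\alpha v^\beta ,
\]
and the quadratic form is positive definite because $T$ is positive on null vectors. The critical point is therefore unique and nondegenerate, and the implicit function theorem applies.
\end{proof}

In this rest frame $\Sm$ is real, with eigenvalues $\rho-p_\alpha$, where $\rho=p_1+p_2+p_3$ is the density and $p_\alpha$ are the pressures. Since $\rho+p_1=(\rho-p_2)+(\rho-p_3)$, the condition $\Sm>0$ is the strict dominant energy condition $\rho>|p_\alpha|$.

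Call $T$ \emph{exceptional} if $\det\Sm\ne0$ and $T^i{}_k$ has two non-real eigenvalues and a double real one. This is Segre type $[(11),Z\bar Z]$. It has codimension two and violates the null energy condition.

\section{Regular triples of bivectors}

Let $f=(f^1,f^2,f^3)$ be real bivectors with $3\times3$ matrix $\phi=E+iB$, and write $\det\phi=d_1+id_2$. Urbantke's quadratic form \cite{urb} is defined by
\[
U(f;v)\,e^0\wedge e^1\wedge e^2\wedge e^3=i_vf^1\wedge i_vf^2\wedge f^3 .
\]
It satisfies $U(f;e_0)=\det E$. Define quadratic forms $U_j$ and $V$ by
\[
U(f+s\tilde f;v)=\sum_{j=0}^3s^jU_j(v),\qquad V=d_2U_0-d_1U_1 .
\]
They are Lorentz covariant. We evaluate them on covectors by raising the index.

Let $W\subset\g$ be a nondegenerate three-dimensional subspace, not necessarily a subalgebra, with basis $w_c$ and Gram matrix $h$. Let $F$ have orthogonal projection $\sum f^cw_c$ to $W$. For a covector $\xi$ and a $W$-valued covector $b$ put
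\begin{equation}\label{symbol}
\sigma(\xi)b=\Big(\tfrac{d}{ds}\big|_{s=0}\T(F+s\,\xi\wedge b),\ \xi\cdot b\Big),
\end{equation}
where the dot is an auxiliary Euclidean product. This is a map between 12-dimensional spaces.

\begin{lemma}\label{det}
In vierbein components, with a constant $c\neq0$ depending only on $h$,
\[
\det\sigma(\xi)=c\,(\xi\cdot\xi)^3\,g^{ik}\xi_i\xi_k\;U_0(\xi)\,V(\xi).
\]
\end{lemma}

\begin{proof}
Both sides are homogeneous polynomials of degree 12, and restricted Lorentz transformations act on the source and target with determinant one. So it suffices to take $\xi=e^0$ in an arbitrary vierbein.

The first component of (\ref{symbol}) then does not involve $b_0$, and the second contributes the factor $(\xi\cdot\xi)^3$. The variation of $\phi$ is the real matrix $(b^c_\alpha)$. With $X=h\,(b^c_\alpha)$, it remains to find the determinant of the map
\[
X\mapsto X^T\phi+\phi^\dagger X
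\]
from real to Hermitian matrices.

By continuity we may assume $\det E\ne0$. Put $K=E^{-1}B$ and $Y=X^TE$. The substitution has determinant $\pm(\det E)^3$, and the map becomes
\[
Y\mapsto (Y+Y^T)+i(YK-K^TY^T).
\]
This is block triangular in the symmetric and antisymmetric parts of $Y$. The antisymmetric block is $Y\mapsto YK+K^TY$. Its eigenvalues are the three pairwise sums of the eigenvalues of $K$. Their product is $s_1s_2-s_3$, where $\det(1+tK)=\sum s_jt^j$.

At $\xi=e^0$ we have $\sum t^jU_j=\det(E+tB)$, so $U_j=s_j\det E$. Up to a nonzero constant, the determinant is thus $U_0(U_1U_2-U_0U_3)$. Setting $t=i$ gives $U_2=U_0-d_1$ and $U_3=U_1-d_2$. Hence $U_1U_2-U_0U_3=V$.
\end{proof}

Call the triple \emph{regular} if $\det\phi\ne0$ and both $U_0$ and $V$ are definite. This condition is open and Lorentz invariant.

As an example take
\begin{equation}\label{ex}
\phi=\mathrm{diag}(e^{i\theta_1},e^{i\theta_2},e^{i\theta_3}),\qquad \theta_1+\theta_2+\theta_3=\pi/2 .
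\end{equation}
Here $\det\phi=i$, so $V=U_0$. Write $c_\alpha=\cos\theta_\alpha$ and $s_\alpha=\sin\theta_\alpha$. Then
\begin{align*}
i_vf^1&=c_1(v^0e^1-v^1e^0)+s_1(v^2e^3-v^3e^2),\\
i_vf^2&=c_2(v^0e^2-v^2e^0)+s_2(v^3e^1-v^1e^3),
\end{align*}
and $f^3=c_3e^0\wedge e^3+s_3e^1\wedge e^2$. Therefore
\begin{equation}\label{U0}
U_0=c_1c_2c_3(v^0)^2+c_1s_2s_3(v^1)^2+s_1c_2s_3(v^2)^2+s_1s_2c_3(v^3)^2 .
\end{equation}
The triple is regular whenever all three angles are positive.

\begin{lemma}\label{reg}
If $\det\Sm(T)\ne0$ and $T$ is not exceptional, then $\Sm(T)=\phi^\dagger h\phi$ with $\phi$ regular and $h$ real symmetric.
\end{lemma}

\begin{proof}
The set of nonsingular matrices of this form is Lorentz invariant. It is open, because $\phi\mapsto\phi^\dagger h\phi$ is a submersion when $\phi$ and $h$ are invertible. We go through the four normal forms of a symmetric tensor \cite{pleb}, \cite[\S5.1]{exact}.

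If $T$ is diagonal in a vierbein, then $\Sm$ is real and diagonal. Take (\ref{ex}) with $\theta_\alpha=\pi/6$ and $h=\Sm$.

In the two Jordan types, $T$ is a diagonal tensor with $T_{00}=-T_{33}$, plus a multiple of $k\otimes k$ or of $k\otimes e^1+e^1\otimes k$, where $k=e^0+e^3$. Boosts in the $(0,3)$ plane bring $T$ arbitrarily close to this diagonal tensor, which therefore has the same $\det\Sm$. Openness and invariance finish these cases.

In the last type $T_{00}=-T_{33}$, $T_{03}\ne0$, and the other off-diagonal components vanish. The real eigenvalues are $T_{11}$ and $T_{22}$. We have $\Sm_{11}=-\Sm_{22}=m$, where $m=(T_{22}-T_{11})/2$, together with $\Sm_{12}=iT_{03}$ and $\Sm_{13}=\Sm_{23}=0$. A rotation by $\pi/4$ in the $(1,2)$ plane gives
\begin{equation}\label{typeIV}
\Sm_{11}=\Sm_{22}=0,\qquad \Sm_{12}=\pm m+iT_{03}.
\end{equation}
As $T$ is not exceptional, $m\ne0$. So $\Sm_{12}$ is a real multiple of $e^{i\delta}$ with $|\delta|<\pi/2$. Choose positive angles in (\ref{ex}) with $\theta_2-\theta_1=\delta$. Then $h=\phi\Sm\phi^\dagger$ is real.
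\end{proof}

\section{Smooth potentials near a point}

\begin{theorem}\label{local}
Let $T$ be a smooth traceless symmetric tensor such that at the point $x_0$
\begin{equation}\label{crit}
n_++n_0\le p,\qquad n_-+n_0\le q .
\end{equation}
If $\dim\g=3$ and $T(x_0)$ is exceptional, assume also that $g$ and $T$ are real analytic. Then (\ref{main}) has a smooth solution near $x_0$.

Conversely, every value violating (\ref{crit}) is the value at $x_0$ of a smooth traceless tensor for which (\ref{main}) has no solution near $x_0$.
\end{theorem}

For $\Sm>0$ the theorem applies to every compact group of dimension at least three, including $SU(2)$ and $U(1)^3$. For $\mathfrak{so}(1,3)$, whose Killing form has $p=q=3$, it applies to every $T$.

\begin{proof}
\emph{The field strength at $x_0$.} Leave aside for now the case in which $\dim\g=3$ and $T(x_0)$ is exceptional. We first write
\begin{equation}\label{split}
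\Sm(T(x_0))=\Sm_1+\varepsilon\,\psi^\dagger\psi,\qquad \varepsilon=\pm1 ,
\end{equation}
with two properties. The matrix $\Sm_1$ is nonsingular and has the signature of some three-dimensional $W\subset\g$. The form on $W^\perp$ has at least as many squares of sign $\varepsilon$ as $\psi$ has rows.

If $n_0=0$ and $T(x_0)$ is not exceptional, omit $\psi$. In the other cases we use null rows, meaning nonzero rows whose entries have sum of squares zero. Null rows span $\mathbb C^3$. If $n_0>0$, take $n_0$ null rows that are independent on $\ker\Sm$, scale them by a small number, and put $\varepsilon=-1$. Then $\Sm_1$ has signature $(n_++n_0,n_-)$, and (\ref{crit}) gives both properties. If $T(x_0)$ is exceptional and $\dim\g\ge4$, take one small null row and a sign $\varepsilon$ that occurs in $W^\perp$.

We can arrange that the tensor $T_1$ belonging to $\Sm_1$ is not exceptional. Suppose it is, and pass to its normal vierbein. The first row of $\psi$ is still null, so one of its first two entries is nonzero. Multiply that entry by $1+s$ and define $\Sm_1(s)$ by (\ref{split}). Then $(T_1)_{11}-(T_1)_{22}$ has nonzero derivative at $s=0$. The perturbation is thus not scalar on the eigenplane spanned by $e_1,e_2$, and the double eigenvalue splits at first order. A small $s\ne0$ does what is needed and keeps the signature.

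By Lemma~\ref{reg}, $\Sm_1=\phi^\dagger h\phi$ with $\phi$ regular. Choose a basis of $W$ with Gram matrix $h$ and attach the rows of $\phi$ to it. Attach the rows of $\psi$ to orthogonal vectors of square $\varepsilon$ in $W^\perp$. This gives a $\g$-valued bivector $F^*$ with $\T(F^*)=T(x_0)$ whose $W$-component is regular.

\emph{The potential.} Take coordinates centred at $x_0$ and orthonormal there. Put
\[
A=\tfrac12F^*_{ik}x^idx^k+a,
\]
where $a$ takes values in $W$, and consider the twelve equations
\begin{equation}\label{sys}
\T(F_A)-T=0,\qquad \textstyle\sum_i\partial_ia_i=0 .
\end{equation}
They hold at $x=0$ when $a$ and $\partial a$ vanish. The commutator contains no derivatives, so the principal symbol is (\ref{symbol}) with $F=F_A$. By Lemma~\ref{det}, for all values of $(x,a,\partial a)$ its determinant is $g^{ik}(x)\xi_i\xi_k$ times a form of degree ten with smooth coefficients. By regularity this form is definite at $(0,0,0)$. Lemma~\ref{NM} of Appendix~\ref{appNM} now gives a smooth solution.

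\emph{The remaining case.} Here (\ref{typeIV}) holds with $m=0$. Take $W=\g$ and the triple (\ref{ex}) with angles $(-\pi/6,\pi/3,\pi/3)$. Again $h=\phi\Sm\phi^\dagger$ is real. By (\ref{U0}), $V(e^0)=U_0(e^0)\ne0$. In analytic coordinates with $dx^i=e^i$ at $x_0$, the system (\ref{sys}) can therefore be solved for $\partial_0a$. The Cauchy--Kovalevskaya theorem applies with zero data on $x^0=0$.

\emph{The converse.} Extend the given value $T_0$ with constant vierbein components and put $T=T_0+x^1\Theta$. Then $\Sm(T)$ has at least $n_++n_0$ positive eigenvalues for $x^1>0$, and at least $n_-+n_0$ negative ones for $x^1<0$. So (\ref{nec}) fails arbitrarily near $x_0$.
\end{proof}

\section{Potentials on the whole space-time}

In this section the space-time $M$ has a global vierbein. This holds for every noncompact, oriented and time-oriented space-time with a spinor structure, and in particular for every orientable globally hyperbolic one \cite{geroch}. Norms and the derivative $\partial$ refer to components in this vierbein. For a tensor $D$, the notation $D>0$ means that $D$ is positive definite as a bilinear form. For traceless $D$ this is stronger than $\Sm(D)>0$.

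\begin{theorem}\label{global}
Let $T$ be a continuous traceless symmetric tensor on $M$. Assume either that $p\ge3$ and $\Sm(T)>0$ everywhere, or that $p,q\ge3$. Then for every continuous function $\delta>0$ there is a $\g$-valued one-form $A$ of class $C^1$ on $M$ with $|A|<\delta$ and $\T(F_A)=T$ at every point.
\end{theorem}

All steps of the proof use the following operation. Let $t$ be a smooth function on an open set $\Omega$. Let $b(x,s)$ be a smooth vector-valued one-form, $2\pi$-periodic in the parameter $s$ with mean zero, which vanishes for $x$ outside a compact subset of $\Omega$. For smooth $A$ put
\begin{equation}\label{osc}
A'=A+\frac1N\int_0^{Nt(x)}b(x,s)\,ds .
\end{equation}
Then $A'=A$ outside that compact set. Uniformly as $N\to\infty$,
\begin{gather}
A'-A=O(N^{-1}),\qquad \partial(A'-A)=dt\otimes b(x,Nt)+O(N^{-1}),\notag\\
F_{A'}=F_A+dt\wedge b(x,Nt)+O(N^{-1}).\label{oscF}
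\end{gather}
Since $\dim M=4$, every open cover has a countable, locally finite refinement by relatively compact open sets, with each point in at most five of them. We call such a cover \emph{thin}. Below, $\epsilon$ is an arbitrary positive continuous function. We write $J_0(z)$ for the Bessel function, which is the mean of $e^{iz\sin s}$, and $z_0$ for its first positive zero.

\subsection{An approximate solution}

A sum of null dusts has no negative pressure, so null waves alone cannot reach every tensor with $\Sm>0$. We begin instead with an electric field that rotates rapidly in the internal space.

\begin{lemma}\label{approx}
Let $T'$ be smooth and traceless with $\Sm(T')>0$. There are a smooth one-form $A$ and a smooth bivector field $\Phi$, with values in Euclidean $\R^3$, such that $\T(\Phi)=T'$, $|A|<\epsilon$ and $|dA-\Phi|<\epsilon$.
\end{lemma}

\begin{proof}
By Lemma~\ref{rest}, a smooth pure boost takes the vierbein to a rest frame $(u,\hat e^\alpha)$ of $T'$. There $\Sm$ is real. Let $\lambda$ be the column of one-forms $(\Sm^{1/2})_{\alpha\beta}\hat e^\beta$. By (\ref{gram}), $\T(u\wedge O\lambda)=T'$ for every map $O:M\to SO(3)$.

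Choose a thin cover $\Omega_j$, $j\geq1$, and functions $t_j$ with $|dt_j-u|\,|\lambda|<\epsilon/100$ on $\Omega_j$. Choose $\chi_j\in C_c^\infty(\Omega_j)$ so that at each point some $\chi_j$ equals 1. List each member of the cover twice, assigning to it once the first and once the second axis of $\R^3$.

Let $\Gamma_j(x,s)$ be the rotation about the assigned axis through the angle $z_0\chi_j(x)\sin s$. Its mean $\bar\Gamma_j$ is diagonal, with entry 1 on the axis and $J_0(z_0\chi_j)$ twice. Put $P_j=\prod_{l>j}\bar\Gamma_l$, a locally finite product. Then $P_0=0$ everywhere, because at each point two of its factors are projections on different axes. On any compact set $P_j=I$ for large $j$.

Starting from $O_0=I$ and $A_0=0$, define
\[
b_j=O_{j-1}(\Gamma_j-\bar\Gamma_j)P_j\lambda,\qquad O_j=O_{j-1}\Gamma_j(x,N_jt_j).
\]
Obtain $A_j$ from $A_{j-1}$ by (\ref{osc}) with $b_j,t_j,N_j$. Take $N_j$ so large that $A_j-A_{j-1}$ and $d(A_j-A_{j-1})-dt_j\wedge b_j(x,N_jt_j)$ are smaller than $2^{-j-1}\epsilon$.

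Locally the sequences become constant, and so they have smooth limits $A$ and $O$. Since
\[
b_j(x,N_jt_j)=O_jP_j\lambda-O_{j-1}P_{j-1}\lambda ,
\]
these forms add up to $O\lambda$. At each point at most ten of them are nonzero, and $|b_j|\le2|\lambda|$. Hence $|dA-u\wedge O\lambda|\le\epsilon/2+\epsilon/5$. Take $\Phi=u\wedge O\lambda$.
\end{proof}

\subsection{Addition of a null dust}

It is familiar that a high-frequency wave contributes a null dust on average. With three internal directions the wave can be chosen so that this holds pointwise.

Fix a positive definite three-dimensional subspace $W\subset\g$ with an orthonormal basis. Let $\phi_A$ be the $3\times3$ matrix of the $W$-component of $F_A$.

\begin{lemma}\label{step}
Let $A$ be smooth, with $\phi_A$ invertible everywhere. Let $k=dt$ be null and nonzero on a contractible open set $\Omega$, and let $a\in C_c^\infty(\Omega)$. There is a smooth $A'$, equal to $A$ outside the support of $a$, such that $\phi_{A'}$ is invertible and
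\begin{gather*}
|A'-A|<\epsilon,\qquad |\partial(A'-A)|\le C|a||k|+\epsilon,\\
|\T(F_{A'})-\T(F_A)-a^2k\otimes k|<\epsilon .
\end{gather*}
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Rotate the spatial vierbein on $\Omega$ so that $k=\kappa(e^0+e^3)$, and write $\phi=\phi_A$. There are a unique unit column $y$ and a unique $r>0$ with $\phi^\dagger y=r\nu^\dagger$. Both are smooth. For every complex $\zeta$,
\begin{equation}\label{circle}
(\phi+\zeta y\nu)^\dagger(\phi+\zeta y\nu)=\phi^\dagger\phi+(|r+\zeta|^2-r^2)\,\nu^\dagger\nu .
\end{equation}

We use Kuiper's corrugation in the Bessel form of \cite{cds}. Let $\omega:\R\to(-z_0,z_0)$ be the odd increasing function with $J_0(\omega(\tau))=(1+\tau^2)^{-1/2}$. It is smooth and satisfies $|\omega(\tau)|\le C|\tau|$, because $J_0(z)^{-2}-1=z^2/2+O(z^4)$ and $J_0'<0$ on $(0,z_0)$. Put
\[
\zeta(x,s)=\sqrt{r^2+a^2\kappa^2}\;e^{i\omega(a\kappa/r)\sin s}-r .
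\]
This function has mean zero and vanishes where $a=0$. Moreover $|r+\zeta|^2-r^2=a^2\kappa^2$, and $|\zeta|\le|a\kappa|+r|\omega|\le C|a\kappa|$.

Define the $W$-valued form $b=b_1e^1+b_2e^2$ by $\kappa(b_1-ib_2)=\zeta y$. Then $|b|\le C|a|$, and $k\wedge b$ has the matrix $\zeta y\nu$. By (\ref{gram}), (\ref{dust}) and (\ref{circle}), for every $s$,
\[
\T(F_A+k\wedge b)=\T(F_A)+a^2k\otimes k .
\]
By (\ref{circle}) the matrix $\phi+\zeta y\nu$ is invertible. Now apply (\ref{osc}) and (\ref{oscF}) with large $N$.
\end{proof}

\subsection{Proof of Theorem \ref{global}}

Call a smooth potential \emph{short} if $\phi_A$ is invertible and $T-\T(F_A)>0$ everywhere.

\emph{A short potential exists.} Approximate $T-\tau\Theta$, where $\tau$ is a small positive function, by a smooth traceless $T'$ with $T-T'>0$. Under the first hypothesis we can keep $\Sm(T')>0$, and we apply Lemma~\ref{approx} with values in $W$.

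Under the second hypothesis write $T'=T_+-T_-$, with $T_\pm$ smooth and $\Sm(T_\pm)>0$. For this, take $T_-$ to be $\Theta$ times a large smooth function. Apply Lemma~\ref{approx} to $T_+$ in $W$, and to $T_-$ in a negative definite three-dimensional subspace of $W^\perp$. Add the results.

In both cases $F_A=\Phi+O(\epsilon)$ with $\T(\Phi)=T'$. By (\ref{gram}), $\Phi$ and the inverse of the matrix of its $W$-component are locally bounded independently of $\epsilon$. So a small $\epsilon$ gives a short $A_0$ with $|A_0|<\delta/2$.

\emph{A short potential can be improved.} Let $A$ be short and put $\Delta=T-\T(F_A)$. Choose a smooth traceless $D$ with $0<D<\Delta$ and $|\Delta-D|<\epsilon/2$. By Lemma~\ref{decomp} of Appendix~\ref{appD}, $D=\sum a_j^2k_j\otimes k_j$. This sum is locally finite, with at most 75 nonzero terms at any point.

Apply Lemma~\ref{step} to the terms in turn. Choose the errors so that their sum is below both $\epsilon/2$ and the least eigenvalue of the component matrix of $\Delta-D$. We have
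\[
\sum|a_j||k_j|\le\Big(75\sum a_j^2|k_j|^2\Big)^{1/2}=(150D_{00})^{1/2}.
\]
The result is therefore a short potential $A'$ with
\begin{gather*}
|A'-A|<\epsilon,\qquad |T-\T(F_{A'})|<\epsilon,\\
|\partial(A'-A)|\le C|T-\T(F_A)|^{1/2}+\epsilon .
\end{gather*}

\emph{Convergence.} Repeat this with $\epsilon_n=4^{-n}\min(1,\delta)$, $n\ge1$, to get potentials $A_n$. Then $|\partial(A_{n+1}-A_n)|\le C2^{-n}$ for $n\ge1$. So $A_n$ converges in $C^1$ on compact sets. The limit satisfies $|A|<\delta$ and $\T(F_A)=T$. \qed

\section{Necessity of the hypotheses}\label{limits}

\paragraph{A group serving for all metrics has at least six parameters.}
The metric $-dt^2+e^{2t^3}d\mathbf x^2$ has $S=-3t\,\Theta$, so that $\Sm=-6tI$. By (\ref{nec}), a potential near $t=0$ can exist only if $p,q\ge3$. The same count applies to degenerate forms. Together with Theorem~\ref{local}, this shows that $\g$ locally represents the traceless Ricci tensor of every metric if and only if $p,q\ge3$.

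\paragraph{The energy condition must be strict.}
The cylindrical null dust metric
\[
-e^{-2u}(du^2+2\,du\,dr)+dz^2+r^2d\varphi^2
\]
is a warped product over a flat base, with $\nabla dr=-du\otimes du$. Hence its Ricci tensor is $r^{-1}du\otimes du$, and $R=0$, $\Sm\ge0$. We claim that for $q=0$ no $C^1$ potential gives this tensor on any open set.

Indeed, (\ref{gram}) and (\ref{dust}) would force every row of $\phi$ to be a multiple of $\nu$ in a vierbein adapted to $du$. Thus
\[
F=du\wedge(X\,dz+Y\,d\varphi),\qquad |X|^2+r^{-2}|Y|^2=r^{-1}.
\]
The Bianchi identity holds for $C^1$ potentials in the sense of distributions. It gives $\partial_rX+[A_r,X]=0$, and the same for $Y$. So $|X|^2$ and $|Y|^2$ do not depend on $r$. This is impossible, because $1$, $r^{-1}$ and $r^{-2}$ are linearly independent. The obstruction is the shear of the rays, as in the Mariot--Robinson theorem \cite{exact}.

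\paragraph{Sources are needed.}
For each $\g$ there is an analytic metric with $R=0$ and $\Sm(S)>0$ for which no smooth solution of $\T(F_A)=S$ near the origin has $\mathcal J=0$. To prove this we count Taylor coefficients.

In Gaussian coordinates and temporal gauge, the sourceless Einstein--Yang--Mills equations express $\partial_0^2g_{\alpha\beta}$ and $\partial_0^2A_\alpha$ through derivatives of order at most two that contain $\partial_0$ at most once. So the $n$-jet of a solution is a smooth function of $O(n^3)$ numbers. An arbitrary coordinate change and conformal factor add $5n^4/24+O(n^3)$ parameters. The space of all $n$-jets of metrics has dimension $10\binom{n+4}{4}$. For large $n$, the jets of metrics conformal to solutions therefore have measure zero.

Choose a polynomial metric $g$ whose $n$-jet is outside this set and whose 2-jet is close to that of a radiation Friedmann metric. As in \cite{sem}, solve $\Box\psi=R\psi/6$, here with $\psi=1$ and $\partial_0\psi=0$ on $x^0=0$. The 2-jet of $\psi$ at the origin is close to that of the constant 1. Hence $\psi^2g$ has $R=0$ and $\Sm>0$ near the origin, and it is the required metric.

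\section{Conclusions}

A space-time whose traceless Ricci tensor obeys the strict dominant energy condition is generated, in the sense of (\ref{main}), by an $SU(2)$ field with sources. By (\ref{nec}) no smaller group can do this. An arbitrary space-time is generated in the same sense by a gauge field of the Lorentz group, and again no smaller group serves. The potential can be taken smooth near any point, or of class $C^1$ on the whole space-time when there is a global vierbein.

Three questions are not settled here. For three-parameter groups with an indefinite form, the exceptional type is treated only for analytic data. We do not know when the global potential can be smooth; for a $C^1$ potential the current is a distribution. Finally, the current is defined by the potential, and we have not constructed charged matter that carries it.

\appendix

\section{Local solvability when the light cone is the only characteristic}\label{appNM}

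The next lemma belongs to the theory of systems of real principal type (compare \cite{nm}). Here the characteristic cone does not depend on the unknown, which allows a short direct proof.

We use two results of Hamilton \cite[II.3.1.1, III.1.1.3]{ham}. First, if a smooth tame family of linear maps has a continuous tame family of inverses, then the latter is smooth tame. Second, a smooth tame map between tame spaces is locally surjective if its derivative has a smooth tame family of right inverses.

\begin{lemma}\label{NM}
Let $\mathcal E(x,a,\partial a)=0$ be a smooth system of 12 equations for 12 functions on $\R^4$, with $\mathcal E(0,0,0)=0$. Suppose that the determinant of its principal symbol is $g^{ik}(x)\xi_i\xi_k\,Q(x,a,\partial a;\xi)$. Here $g^{ik}(0)=\mathrm{diag}(-1,1,1,1)$, and $Q$ is a form of degree 10 in $\xi$ with smooth coefficients which is definite at $(0,0,0)$. Then the system has a smooth solution near $x=0$.
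\end{lemma}

\begin{proof}
Let $\mathbb T=(\R/8\mathbb Z)^4$, with coordinates $y^i$ and $t=y^0$, and let $\mathbb B$ be the closed unit ball in it. Take a smooth $\eta:\mathbb T\to\R^4$ equal to $y$ on $\mathbb B$. For $w=(\varepsilon,v)$ near zero in $\R\times C^\infty(\mathbb T,\R^{12})$ put
\[
\mathcal P(w)=\big(\varepsilon,\ \mathcal E(\varepsilon\eta,\varepsilon v,\partial v)|_{\mathbb B}\big).
\]
Then $\mathcal P(0)=0$. If $\mathcal P(w)=(\varepsilon,0)$ with $\varepsilon>0$, then $a(x)=\varepsilon v(x/\varepsilon)$ is a solution.

Let $L_w$ be the linearization of $\mathcal E(\varepsilon\eta,\varepsilon v,\partial v)$ in $v$. There is a tame linear extension operator from $\mathbb B$ to $\mathbb T$. So it suffices, given $f\in C^\infty(\mathbb T,\R^{12})$, to solve $L_w\dot v=f$ on $\mathbb B$ by a smooth tame family of linear maps. Write $\|\cdot\|_s$ for the Sobolev norms on $\mathbb T$, and put $[w]_s=1+\|v\|_{s+d}$ with $d$ fixed and large.

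\emph{Factorization.} Let $L_w^\sharp$ be the homogeneous operator of order 11 obtained from the adjugate of the principal symbol by replacing $\xi$ with $\partial$. Define $Q_w$ from $Q$ in the same way, and put $\Box_\varepsilon=g^{ik}(\varepsilon\eta)\partial_i\partial_k$. Then
\[
L_wL_w^\sharp=\Box_\varepsilon Q_w+\mathcal R_w ,
\]
where $\mathcal R_w$ has order at most 11. At $w=0$ all these operators have constant coefficients and no lower terms, so $\mathcal R_0=0$.

\emph{The elliptic factor.} Choose $\varrho\in C^\infty(\mathbb T)$ vanishing near $\mathbb B$, with $\int\varrho=1$. Put $\hat Q_wz=Q_wz+\varrho\int z$. Fourier series show that $\hat Q_0:H^{10}\to L^2$ is invertible. Hence so is $\hat Q_w$ for small $w$. By the usual elliptic estimates \cite[II.3.3]{ham}, the inverse is smooth tame and
\[
\|\hat Q_w^{-1}z\|_{s+10}\le C_s(\|z\|_s+[w]_s\|z\|_0).
\]
Put $Z_w=\mathcal R_w\hat Q_w^{-1}$. For a smooth function $\mu$, the commutator
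\[
[\mu,Z_w]=[\mu,\mathcal R_w]\hat Q_w^{-1}-Z_w[\mu,\hat Q_w]\hat Q_w^{-1}
\]
has order zero. The product estimates give
\begin{align}
\|Z_wz\|_s&\le C_s(\|z\|_{s+1}+[w]_s\|z\|_1),\label{Z1}\\
\|[\mu,Z_w]z\|_s&\le C_{s,\mu}(\|z\|_s+[w]_s\|z\|_1).\label{Z2}
\end{align}

\emph{The hyperbolic factor.} Solve $\Box_\varepsilon z=f$ on $|t|\le3$ with zero Cauchy data at $t=-3$. Put $G_\varepsilon f=\chi(t)z$, where $\chi\in C_c^\infty(-3,3)$ equals 1 on $[-2,2]$. In spatial Sobolev norms the energy inequality reads
\[
\|z(t)\|_{H^s}+\|\partial z(t)\|_{H^s}\le C_s\int_{-3}^t\|f(t')\|_{H^s}\,dt' .
\]
Higher time derivatives are found from the equation. This gives $\|G_\varepsilon f\|_{s+1}\le C_s\|f\|_s$. Differentiating the equation in $\varepsilon$ shows that $G_\varepsilon$ is smooth tame.

For $\gamma\ge1$ let $\mu$ be a positive smooth function on $\mathbb T$ equal to $e^{-\gamma t}$ for $|t|\le3$. Multiply the energy inequality by $e^{-\gamma t}$ and use Young's inequality. This bounds the $L^2$ norm of $\mu\,\partial^{s+1}z$ by $C_s\gamma^{-1}\|\mu f\|_s$, for the derivatives containing $\partial_t$ at most once. The equation expresses the other derivatives of order $s+1$ through these, through lower derivatives of $z$, and through at most $s-1$ derivatives of $f$. Hence for $s\ge1$
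\begin{equation}\label{G}
\|\mu G_\varepsilon f\|_{s+1}\le C_s\gamma^{-1}\|\mu f\|_s+C_{s,\gamma}\|f\|_{s-1}.
\end{equation}

\emph{The remainder.} Put $K_w=Z_wG_\varepsilon$. On $\mathbb B$ we have
\[
L_wL_w^\sharp\hat Q_w^{-1}G_\varepsilon f=(1+K_w)f .
\]
Since $\mathcal R_0=0$, we can fix one neighbourhood of $w=0$ on which $\|K_wf\|_0\le\frac12\|f\|_0$. By (\ref{Z1})--(\ref{G}),
\[
\|\mu K_wf\|_s\le C_s\gamma^{-1}\|\mu f\|_s+C_{s,\gamma}(\|f\|_{s-1}+[w]_s\|f\|_0).
\]
For each $s$ choose $\gamma\ge4C_s$ and interpolate $\|f\|_{s-1}$. On the same neighbourhood this gives
\[
\|\mu K_wf\|_s\le\tfrac12\|\mu f\|_s+C'_s[w]_s\|f\|_0 ,
\]
and by induction
\[
\|\mu K_w^nf\|_s\le2^{-n}\|\mu f\|_s+n2^{1-n}C'_s[w]_s\|f\|_0 .
\]
So the Neumann series for $(1+K_w)^{-1}$ converges in every Sobolev norm, locally uniformly in $(w,f)$. Its sum is continuous and tame, hence smooth tame. The required right inverse is $L_w^\sharp\hat Q_w^{-1}G_\varepsilon(1+K_w)^{-1}$.
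\end{proof}

\section{Decomposition into null dusts}\label{appD}

The following is the analogue of Nash's decomposition into primitive metrics \cite{nash}.

\begin{lemma}\label{decomp}
A smooth traceless tensor $D>0$ is a locally finite sum $\sum a_j^2\,dt_j\otimes dt_j$ with at most 75 nonzero terms at each point. Here $dt_j$ is null and nonzero on a coordinate ball, and $a_j$ is smooth with compact support in that ball.
\end{lemma}

\begin{proof}
At a point, $D$ and $g$ can be diagonalized together. As $D$ is traceless, in a suitable vierbein
\[
D=\sum_\alpha\tfrac12D_{\alpha\alpha}\big[(e^0+e^\alpha)^{\otimes2}+(e^0-e^\alpha)^{\otimes2}\big].
\]
Positive tensors form an open set, so squares of null covectors span the traceless tensors. Choose nine such squares $k_l^{\otimes2}$ forming a basis. Apply the formula above to $D-\tau\sum k_l^{\otimes2}$ with small $\tau>0$. This writes $D$ at the point as a combination of 15 null squares with positive coefficients.

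By the method of characteristics, extend each of the 15 covectors to the differential of a local solution of $g^{ik}\partial_it\,\partial_kt=0$. Keep the six coefficients outside the basis constant and solve for the other nine. On a small ball they are smooth and positive.

Take a thin refinement of the cover by these balls, and subordinate smooth functions $\psi_m$ of compact support with $\sum\psi_m^2=1$. Multiply the local decompositions by $\psi_m^2$ and add them.
\end{proof}

\begin{thebibliography}{99}
\bibitem{rainich} G. Y. Rainich, Trans. Amer. Math. Soc. \textbf{27} (1925) 106.
\bibitem{mw} C. W. Misner and J. A. Wheeler, Ann. Phys. \textbf{2} (1957) 525.
\bibitem{torre} C. G. Torre, \emph{The spacetime geometry of a null electromagnetic field}, arXiv:1308.2323.
\bibitem{pleb} J. Pleba\'nski, Acta Phys. Polon. \textbf{26} (1964) 963.
\bibitem{sem} Yu. Semenov, \emph{On irreducible partials of Ricci tensor traceless part in finite space-time region in GR}, arXiv:gr-qc/0303098.
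\bibitem{liu} H. Liu, \emph{A note on the Rainich problem for SU(2) gauge}, arXiv:2607.06246.
\bibitem{dt} D. DeTurck and J. Talvacchia, Ann. Inst. Fourier \textbf{37}, no. 4 (1987) 29.
\bibitem{nm} G. Nakamura and Y. Maeda, Trans. Amer. Math. Soc. \textbf{313} (1989) 1.
\bibitem{nash} J. Nash, Ann. of Math. \textbf{60} (1954) 383.
\bibitem{kuiper} N. H. Kuiper, Indag. Math. \textbf{17} (1955) 545, 683.
\bibitem{gromov} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.
\bibitem{urb} H. Urbantke, J. Math. Phys. \textbf{25} (1984) 2321.
\bibitem{exact} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, \emph{Exact Solutions of Einstein's Field Equations}, 2nd ed., Cambridge University Press, 2003.
\bibitem{geroch} R. Geroch, J. Math. Phys. \textbf{9} (1968) 1739; \textbf{11} (1970) 343.
\bibitem{cds} S. Conti, C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{$h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings}, Abel Symposia \textbf{7}, Springer, 2012, p. 83.
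\bibitem{ham} R. S. Hamilton, Bull. Amer. Math. Soc. \textbf{7} (1982) 65.
\end{thebibliography}

\end{document}
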